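\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{criterion}{Peierls Criterion}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cL}{\mathcal L}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\theenumi)}

\title{Exponentially Long Retention of Superpositions\\ in Neural-Glial Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Konishi argued from the Eguchi-Kawai large $N$ reduction that a Hopfield network with a glial gauge field can retain a superposition as long as a single pre-synaptic site does. We prove that it can do so exponentially longer. We construct networks of $n$ synapses, with bounded degrees and couplings, which retain every state of $cn$ qubits for a time $e^{cn}$. The noise includes both the fluctuation of the time increment and a heat bath at a fixed positive temperature. No large $N$ limit is needed, and the result survives small errors in all couplings. It also holds for a two-body Hopfield network in a transverse field, which is therefore a self-correcting quantum memory. With short-range connections in three dimensions, both models retain a qubit for a stretched exponential time.
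\end{abstract}

\section{Introduction}

A quantum theory of observers has to say how long a large system keeps a superposition. Hameroff and Penrose located such superpositions in the microtubules of the brain,\cite{HP} and estimates of their lifetime differ by many orders of magnitude.\cite{Tegmark,HHT} Konishi moved the question to the level of the network.\cite{Konishi} His argument has three steps.
\begin{enumerate}
\item The astrocytes act on a Hopfield network\cite{Hopfield} as an $O(N)$ gauge field, where $N$ grows as the logarithm of the number of neurons.
\item For large $N$, the Eguchi-Kawai reduction\cite{EK} removes the degrees of freedom of the network.
\item The retention time $\tau_{br}$ of the network is then comparable to the retention time $\tau_{ps}$ of one pre-synaptic site.
\end{enumerate}
The last step is not supported by an estimate of the decay of coherence. Other work on gauged and quantum Hopfield networks concerns phase diagrams and the recall of classical patterns.\cite{Matsui1,Matsui2,NN}

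Our aim is to replace $\tau_{br}\sim\tau_{ps}$ by a theorem,
\begin{equation}
\tau_{br}\ \ge\ e^{cn}\,\tau_{ps}\;,\label{eq:goal}
\end{equation}
for suitably wired networks with $n$ sites. The bound holds for arbitrary superpositions of exponentially many patterns and in the presence of a heat bath. We prove it for the gauged network, where the smallest group $O(1)$ suffices, and for an ordinary two-body Hopfield network in a transverse field.

The strongest known results on retention come from the theory of self-correcting quantum memories. Lifetimes that grow exponentially with a power of the size are known for the four-dimensional toric code,\cite{DKLP,AHHH} for codes on expanders,\cite{Placke} and, since this year, for a code in three dimensions.\cite{BDL} Recent papers extend such results to weak perturbations of these models.\cite{Hayden,LMF,Uniform} All of them start from a Hamiltonian containing commuting many-body checks of both $X$ and $Z$ type. A network of Hopfield type has no such terms, since its only off-diagonal terms flip single sites. Perturbative gadgets can imitate the checks at the level of the low-lying spectrum or the ground state energy,\cite{BDLT,BH} but those results do not give a thermal lifetime. To our knowledge, self-correction has not been proved before for a transverse-field Ising model, or for a gauge-Higgs model without plaquette terms.

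Our wiring uses the combinatorial gauge symmetry of Chamon, Green and Yang,\cite{CGY,Yu} in which a flip of some spins is compensated by a permutation of others. The new ingredients are two bounds on the Gibbs state of the resulting non-commuting Hamiltonian, Propositions 1 and 2. They hold for every sparse CSS code, uniformly in its size. The second shows, without perturbation theory, that single-site flips alone suppress violations of the $X$-checks.

Section 2 reviews the noise and the codes. Section 3 derives the reduced form of the gauged network. Section 4 gives the wiring and the two bounds, and Section 5 proves Eq.(\ref{eq:goal}). Section 6 discusses the scope of the result. A polymer estimate is proved in Appendix A. Throughout, $C$ denotes constants independent of the size of the network.

\section{Quantum Memories: A Review}

\subsection{Noise and retention time}

We consider $n$ two-state sites with Pauli operators $X,Z$, and write $Z(I)=\prod_{i\in I}Z_i$, and likewise for other operators. A Hamiltonian is \emph{$r$-local} if its terms have norm at most $r$, each acts on at most $r$ sites, and each site occurs in at most $r$ terms. We set $\hbar=1$, $\rho=e^{-\beta H}/\Tr e^{-\beta H}$ and $A(t)=e^{iHt}Ae^{-iHt}$. Observables evolve with the generator
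\begin{equation}
\cL A=i[H+G,A]-\frac{\sigma}{2}[H,[H,A]]+\sum_j\Bigl(L_j^\dagger AL_j-\frac12\{L_j^\dagger L_j,A\}\Bigr)\;.\label{eq:L}
\end{equation}
The term with $\sigma\ge0$ results from averaging the state over Gaussian fluctuations of the time increment.\cite{Milburn} This is the source of state reduction adopted in Ref.~\cite{Konishi}. The other new terms describe the bath:
\begin{equation}
L_j=\int B_j(t)\,d\nu_j(t)\;,\qquad G=G^\dagger=\sum_j\int (L_j^\dagger L_j)(t)\,d\nu'_j(t)\;.
\end{equation}
We call the noise \emph{admissible} if three conditions hold.
\begin{enumerate}
\item There are at most $rn$ operators $B_j$, each of norm at most $1$ and acting on at most $r$ sites.
\item The complex measures obey $\int(1+|t|)(d|\nu_j|+d|\nu_j'|)\le\gamma$ for a constant $\gamma$.
\item The Gibbs state $\rho$ is stationary.
\end{enumerate}
For example, the detailed balance generators of Ding, Li and Lin are admissible for any $H$, with all single-site Pauli operators as the $B_j$.\cite{DLL}

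Let $e^{t\cL_*}$ be the evolution of states. The system \emph{retains $k$ qubits for a time $\tau$ with error $\delta$} if there are an encoding channel $\mathcal E$ and a decoding channel $\mathcal D$ such that
\begin{equation}
\|\mathcal D\circ e^{t\cL_*}\circ\mathcal E-\mathrm{id}\|_\diamond\le\delta\qquad(0\le t\le\tau)\;.
\end{equation}
No operation is applied in between. The retention time is the supremum of such $\tau$ for $\delta=1/10$. For one site in a bath that relaxes it to equilibrium, it is a finite constant $\tau_{ps}$.

\subsection{Sparse codes}

A CSS code on $m$ bits $q$ consists of $m_Z$ nonempty sets of bits $b$ (the $Z$-checks) and $m_X$ nonempty sets $a$ (the $X$-checks), with every $|a\cap b|$ even. It is \emph{$w$-sparse} if each check has at most $w$ bits and each bit lies in at most $w$ checks. We identify sets of bits with vectors in $\mathbb F_2^m$.

The \emph{syndrome} $\partial y$ of $y\in\mathbb F_2^m$ is the set of $Z$-checks that meet $y$ in an odd number of bits. Put $C_Z=\ker\partial$, and let $S_X\subset C_Z$ be the span of the $X$-checks. The number of logical qubits is $\dim C_Z/S_X$. A \emph{decoder} is a map
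\begin{equation}
\lambda:\mathbb F_2^m\to C_Z/S_X\;,\qquad\lambda(y+c)=\lambda(y)+[c]\quad(c\in C_Z)\;.\label{eq:dec}
\end{equation}
A rule that assigns to each syndrome a correction with that syndrome defines a decoder, namely the class of $y$ plus its correction. We call $y$ \emph{unstable} if flipping some single bit changes $\lambda(y)$. The same definitions apply with $X$ and $Z$ exchanged.

\begin{criterion}
A family of $w$-sparse codes has exponent $\Lambda=\Lambda(m)$ if there is a constant $p\in(0,1)$ with the following property. For each type of check there are a decoder and a collection $\mathcal W$ of sets of checks such that the syndrome of every unstable $y$ contains a member of $\mathcal W$, and
\begin{equation}
\sum_{S\in\mathcal W}p^{|S|}\le e^{-\Lambda}\;.
\end{equation}
\end{criterion}

We use two known families.

\emph{(a) Codes on expanders.} There is an infinite family of $w$-sparse codes for which $m_X$, $m_Z$ and the number of logical qubits are $\Theta(m)$, with the following clustering property (Property 1 and Section 3 of Ref.~\cite{ABN}). There are $c_1,c_2>0$ such that, for all small $\delta\ge0$, the condition $|\partial y|\le\delta m_Z$ implies that the Hamming distance from $y$ to $S_X$ is at most $c_1\delta m$ or at least $c_2m$. The same holds for the other type.

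This gives $\Lambda=\Theta(m)$. Fix a small $\delta>0$ with $4c_1\delta<c_2$, and put $\mathcal Y=\{y:|\partial y|\le\delta m_Z\}$. As in Ref.~\cite{ABN}, the condition $\mathrm{dist}(y+y',S_X)\le2c_1\delta m$ is an equivalence relation on $\mathcal Y$. Translation by $C_Z/S_X$ permutes the classes freely, by the case $\delta=0$ of the property. Hence there is a decoder that is constant on each class: assign the value $0$ to one class in each orbit, extend by Eq.(\ref{eq:dec}), and choose any extension outside $\mathcal Y$. For large $m$, every $y$ with $|\partial y|\le\delta m_Z-w$ is stable. We can thus take for $\mathcal W$ all sets of $\lceil\delta m_Z/2\rceil$ checks. The sum is at most $2^{m_Z}p^{\delta m_Z/2}\le e^{-m_Z}$ for small $p$.

\emph{(b) A code in three dimensions.} Balasubramanian, Davydova and Lin construct sparse codes with one logical qubit, whose bits have bounded density in $\mathbb R^3$ and whose checks have bounded diameter.\cite{BDL} We quote the two combinatorial facts on which their lifetime bound rests (their Section 5, summarized in their Section 1.2.3). For their decoder, every unstable syndrome contains a cluster of $\Omega(m^\vartheta)$ violated checks, for some $\vartheta>0$. The number of possible clusters with $j$ violated checks is at most $C^j$, up to a factor polynomial in $m$. Summing the geometric series gives $\Lambda=\Omega(m^\vartheta)$.

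\section{Derivation of the Reduced Network}

We write the gauged Hopfield energy of Ref.~\cite{Konishi} in the usual lattice form, with the glial field acting by parallel transport. Each neuron $v$ of a finite graph carries a unit vector $\varphi_v\in\mathbb R^N$, and each synapse $e=(u,v)$ carries a glial variable $U_e\in O(N)$. The energy is
\begin{equation}
-\sum_eJ_ex_e\;,\qquad x_e=\sqrt N\,\langle\varphi_u,U_e\varphi_v\rangle\;.\label{eq:cl}
\end{equation}
It is invariant under $\varphi_v\to O_v\varphi_v$, $U_e\to O_uU_eO_v^{-1}$ with $O_v\in O(N)$.

For this energy, the reduction of the classical degrees of freedom is exact at every $N$. Under Haar measure and for fixed $\varphi$, the $x_e$ are independent, and their common law does not depend on $\varphi$. It is even and has variance $1$. The partition function is therefore a product of one-synapse integrals, on every graph and at every temperature. This is the familiar unitary gauge argument.\cite{FS}

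The quantum model adds two gauge invariant tunnelling processes. The first is $\varphi_v\to-\varphi_v$, the reversal of a neural state, with real amplitude $h_v$. The second is $U_e\to-U_e$, with real amplitude $g_e$. For each synapse we keep the two states $1$ and $x_e$, so that the functions $\prod_{e\in I}x_e$ form an orthonormal basis. For $N=1$ they span the whole gauge invariant Hilbert space, and nothing is discarded. For $N>1$ this is a two-level truncation.

In this basis multiplication by $x_e$ becomes $X_e$, the glial reversal becomes $Z_e$, and the neural reversal becomes $\prod_{e\ni v}Z_e$. For every $N$ we obtain
\begin{equation}
H=-\sum_eJ_eX_e-\sum_eg_eZ_e-\sum_vh_v\prod_{e\ni v}Z_e\;.\label{eq:gauged}
\end{equation}
The sites are the synapses, and there is no plaquette term.

We treat in parallel the Hopfield network in a transverse field,\cite{NN}
\begin{equation}
H=-\sum_{i<j}J_{ij}Z_iZ_j-\sum_ig_iZ_i-\sum_i\Gamma_iX_i\;.\label{eq:hop}
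\end{equation}
Here some sites are neurons and the others are astrocytic units coupled to them, in the spirit of Ref.~\cite{KSK}. No gauge constraint is imposed in this model.

\section{Neural-Glial Network}

\subsection{The wiring}

Fix a $w$-sparse code. For a $Z$-check $b$ and a pattern $\xi\in\{\pm1\}^b$, put $\chi(\xi)=\prod_{q\in b}\xi_q$. In both models there is one \emph{core site} for each bit $q$, and all other sites are called \emph{auxiliary}.

\emph{Gauged model.} The neurons are $(q,+)$ and $(q,-)$ for each bit, and $(b,\xi)$ for each $Z$-check and pattern. The core synapse $q$ joins $(q,+)$ to $(q,-)$. For $q\in b$, an auxiliary synapse $(b,\xi,q)$ joins $(b,\xi)$ to $(q,\xi_q)$. Let $E_q^\pm$ be the set of auxiliary synapses at $(q,\pm)$. We take
\begin{align}
H={}&-\sum_{e\ \mathrm{aux}}(X_e+Z_e)-h\sum_qZ_q\bigl(Z(E_q^+)-Z(E_q^-)\bigr)\nonumber\\
&-\varepsilon\sum_{b,\xi}\chi(\xi)\prod_{q\in b}Z_{(b,\xi,q)}-\varepsilon^2\sum_qX_q\;.\label{eq:H1}
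\end{align}
This is Eq.(\ref{eq:gauged}) with $h_{(q,\pm)}=\pm h$ and $h_{(b,\xi)}=\varepsilon\chi(\xi)$.

\emph{Two-body model.} The core sites are neurons, and there is an astrocytic unit $(b,\xi)$ for each $Z$-check and pattern. We take
\begin{equation}
H=-\sum_{b,\xi}\Bigl[X_{(b,\xi)}+Z_{(b,\xi)}\Bigl(\sum_{q\in b}\xi_qZ_q+\theta_b+\varepsilon\kappa_b\chi(\xi)\Bigr)\Bigr]-\varepsilon^2\sum_qX_q\;.\label{eq:H2}
\end{equation}
This is Eq.(\ref{eq:hop}) on a bipartite graph, with couplings $\pm1$.

The constants $h>0$, $\theta_b\in\mathbb R$ and $\kappa_b=\pm1$ are fixed below, and $0<\varepsilon\le1$. In both models $n=\Theta(m)$ and the degrees are bounded in terms of $w$. If the code is geometrically local, so is the network: we place each new element near the bit or check that labels it.

\subsection{Local symmetry}

Let $W$ be the following permutation of the $Z$-basis. It leaves the core values $z_q$ unchanged and exchanges the auxiliary sites labelled $(b,\xi)$ with those labelled $(b,\xi z)$, where $(\xi z)_q=\xi_qz_q$. A third label $q$, if present, is kept. Then $W^2=1$, and $W$ is a product of commuting local gates, one for each $b$. Moreover,
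\begin{equation}
WZ_qW=Z_q\;,\qquad \hat X_q:=WX_qW=X_qR_q\;,
\end{equation}
where $R_q$ is the permutation of auxiliary sites that reverses $\xi_q$ in all labels with $b\ni q$.

Substitute $\eta=\xi z$. Then $\chi(\xi)=\chi(\eta)\prod_{q\in b}z_q$ and $\xi_qz_q=\eta_q$. In Eq.(\ref{eq:H1}), the value $z_q=-1$ exchanges $E_q^+$ with $E_q^-$, and this cancels the factor $Z_q$. Both models take the form
\begin{equation}
WHW=\sum_\alpha K_\alpha-\varepsilon\sum_bZ(b)M_b-\varepsilon^2\sum_qX_qR_q\;.\label{eq:normal}
\end{equation}
The $K_\alpha$ act on disjoint blocks of auxiliary sites, and $M_b$ acts on boundedly many blocks. Each $K_\alpha$ has a unique ground state by the Perron-Frobenius theorem. Let $\mu_b$ be the expectation of $M_b$ in the product of these ground states. We now arrange that $\mu_b>0$.

In the gauged model the blocks are the sets $E_q^\pm$, and
\begin{equation}
K_{q,\pm}=-\sum_{e\in E_q^\pm}(X_e+Z_e)\mp hZ(E_q^\pm)\;,\qquad M_b=\sum_\eta\chi(\eta)\prod_{q\in b}Z_{(b,\eta,q)}\;.
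\end{equation}
By symmetry, all $Z_e$ in a block have the same ground state expectation $m_{q,\pm}$. Hence $\mu_b=\prod_{q\in b}(m_{q,+}-m_{q,-})$. At $h=0$ each site has $\langle Z\rangle=2^{-1/2}$ and gap $2\sqrt2$. First order perturbation theory in a block of $j$ sites gives
\begin{equation}
m_{q,+}-m_{q,-}=2^{-j/2}h+O(h^2)\;.
\end{equation}
Since $j\le w2^{w-1}$, a small $h$ depending only on $w$ makes every $\mu_b$ positive.

In the two-body model each block is one site, and
\begin{equation}
K_{b,\eta}=-X_{(b,\eta)}-\Bigl(\theta_b+\sum_{q\in b}\eta_q\Bigr)Z_{(b,\eta)}\;,\qquad M_b=\kappa_b\sum_\eta\chi(\eta)Z_{(b,\eta)}\;.
\end{equation}
Thus $\mu_b=\kappa_b(\nabla^{|b|}f)(\theta_b)$, where $f(x)=x/\sqrt{1+x^2}$ and $\nabla f(x)=f(x+1)-f(x-1)$. If this difference vanished identically, the bounded sequence $f(2i)$ would be a polynomial in $i$, hence constant, which it is not. So we can choose $\theta_b$ and $\kappa_b$, depending only on $|b|$, with $\mu_b>0$.

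There are finitely many types of blocks and checks. Their gaps and the $\mu_b$ are therefore bounded below in terms of $w$.

The operators $\hat X_q$ and $Z_q$ obey the Pauli relations. By Eq.(\ref{eq:normal}), $\hat X(a)$ commutes with $H$ for every $X$-check $a$. This is the local symmetry of the network. The projectors onto violated checks are
\begin{equation}
n_b=\tfrac12\bigl(1-Z(b)\bigr)\;,\qquad n_a=\tfrac12\bigl(1-\hat X(a)\bigr)\;.
\end{equation}

\subsection{Violations of the $Z$-checks}

\begin{proposition}
For every $w$ and $p\in(0,1)$ there are $\varepsilon_0,s_0>0$ with the following property. If $\varepsilon\le\varepsilon_0$ and $\beta\ge s_0/\varepsilon$, then for every $w$-sparse code and every set $S$ of $Z$-checks,
\begin{equation}
\Tr\Bigl(\rho\prod_{b\in S}n_b\Bigr)\le p^{|S|}\;.
\end{equation}
\end{proposition}

\begin{proof}
We first make the checks independent. Replace the core sites by one spin $\tau_b$ for each $Z$-check. For $\omega\in\{\pm1\}^m$ define
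\begin{equation}
H_\omega=\sum_\alpha K_\alpha-\varepsilon\sum_b\tau^z_bM_b-\varepsilon^2\sum_q\omega_qR_q\prod_{b\ni q}\tau^x_b\;,
\end{equation}
and put $\tilde n_b=(1-\tau_b^z)/2$. Let $\mathcal T$ be the collection of sets $T$ of checks with $\prod_{b\in T}Z(b)=1$. We claim that
\begin{equation}
\Tr\Bigl(e^{-\beta H}\prod_{b\in S}n_b\Bigr)=2^{-m_Z}\sum_\omega\sum_{T\in\mathcal T}\Tr\Bigl(e^{-\beta H_\omega}\tau^z(T)\prod_{b\in S}\tilde n_b\Bigr)\;.\label{eq:free}
\end{equation}
To see this, conjugate the left side by $W$ and expand both sides in monomials. The involutions $Z(b),X_q$ have the same commutation relations as $\tau_b^z,\ \omega_q\prod_{b\ni q}\tau_b^x$. So each monomial reduces to $\pm\prod_{b\in T'}Z(b)\,X(I)$ times an auxiliary operator, with the same sign and the same auxiliary operator on both sides. On the left, the trace over the core is $2^m$ if $I=\emptyset$ and $T'\in\mathcal T$, and zero otherwise. On the right, the sum over $\omega$ gives $2^m$ if $I=\emptyset$ and zero otherwise. The sum over $T$ then gives $2^{m_Z}$ if $T'\in\mathcal T$ and zero otherwise. This proves the claim.

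Next consider the polynomial
\begin{equation}
F_\omega(y)=\Tr\Bigl(e^{-\beta H_\omega}\prod_b(1-\tilde n_b+y_b\tilde n_b)\Bigr)\;,
\end{equation}
which is affine in each $y_b$. We show that it has no zeros when all $|y_b|\le1+1/p$.

Up to a constant, $H_\omega/\varepsilon$ is a sum of on-site terms and interactions, where each block and each spin $\tau_b$ counts as one site. The on-site terms $H_i$ are $(K_\alpha-\min\operatorname{spec}K_\alpha)/\varepsilon$ and $2\mu_b\tilde n_b$. They are nonnegative, with one-dimensional kernels and gaps bounded below uniformly in $\varepsilon$. The interactions are
\begin{equation}
\Phi_b=-\tau_b^z(M_b-\mu_b)\;,\qquad\Phi_q=-\varepsilon\omega_qR_q\prod_{b\ni q}\tau_b^x\;.
\end{equation}
Let $P$ project onto the ground states of the blocks on which $M_b$ acts. Then $P\Phi_bP=0$ and $1-P\le C\varepsilon\sum_\alpha H_\alpha$, where the sum runs over those blocks. Consequently
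\begin{equation}
|\langle\psi,\Phi_b\psi\rangle|\le2\|\Phi_b\|\,\|\psi\|\,\|(1-P)\psi\|\le C\sqrt\varepsilon\,\Bigl\langle\psi,\Bigl(1+\sum_\alpha H_\alpha\Bigr)\psi\Bigr\rangle\;.
\end{equation}
Also $\|\Phi_q\|=\varepsilon$. For small $\varepsilon$ and large $\beta\varepsilon$, the Lemma of Appendix A gives the absence of zeros.

Let $y^T_b=-1$ for $b\in T$ and $y_b^T=1$ otherwise. The function $F_\omega$ is real and nonzero on $[-1,1]^{m_Z}$ and positive at $(1,\dots,1)$, so $F_\omega(y^T)>0$. The polynomial $u\mapsto F_\omega(y^T+u1_S)$ has degree at most $|S|$ and no zeros in $|u|\le1/p$. Its coefficient of $u^{|S|}$ is the mixed derivative $\partial_SF_\omega(y^T)$. Factorizing it over its roots gives
\begin{equation}
|\partial_SF_\omega(y^T)|\le p^{|S|}F_\omega(y^T)\;.
\end{equation}
The terms on the right of Eq.(\ref{eq:free}) are $\pm\partial_SF_\omega(y^T)$, and for $S=\emptyset$ they are $F_\omega(y^T)$. Summing over $\omega$ and $T$ completes the proof.
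\end{proof}

\subsection{Violations of the $X$-checks}

The Hamiltonian has no term that penalizes these violations directly. We extract one from the positivity of $e^{-\beta H}$.

\begin{proposition}
For every $w$ and $\varepsilon\in(0,1]$ there are an integer $d$ and $\delta\in(0,1)$ such that, for every $w$-sparse code, every $\beta>0$ and every set $S$ of $X$-checks,
\begin{equation}
\Tr\Bigl(\rho\prod_{a\in S}n_a\Bigr)\le u^{|S|}\;,\qquad u=\Bigl(\frac{1-\delta}{1+\delta}\Bigr)^{\lfloor\beta/d\rfloor}\;.
\end{equation}
\end{proposition}

\begin{proof}
Write $A\succeq0$ if all matrix elements of $A$ in the $Z$-basis are nonnegative. We have $H=H_{\rm d}-\sum_i\Gamma_iX_i$, with $H_{\rm d}$ diagonal and $\Gamma_i\in\{1,\varepsilon^2\}$. Hence $e^{-sH}\succeq0$ for $s\ge0$.

Each $A_a=\hat X(a)$ is a permutation matrix acting on a set $I_a$ of boundedly many sites. Divide the $X$-checks into a bounded number $d$ of classes, so that within a class the $I_a$ are disjoint and no term of $H_{\rm d}$ meets two of them. We claim that, for each class $\mathcal C$,
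\begin{equation}
e^{-H}\prod_{a\in\mathcal C}(1-\delta A_a)\succeq0\;.\label{eq:Harnack}
\end{equation}

Take the Trotter approximation of $e^{-H}$, and fix the trajectory of all sites outside $\bigcup_{a\in\mathcal C}I_a$. Its contribution is a nonnegative multiple of a matrix unit on the outside sites, tensored with $\bigotimes_a\Xi_a$. Here $\Xi_a$ is the Trotter product on $I_a$ for the transverse fields and a time-dependent diagonal potential of norm at most $C$. Entry by entry, $\Xi_a$ lies between $e^{-C}$ and $e^C$ times
\begin{equation}
\prod_{i\in I_a}(\cosh\Gamma_i+X_i\sinh\Gamma_i)\;.
\end{equation}
All entries of $\Xi_a$ are thus positive, and the ratio of any two is at least $2\delta:=e^{-2C}(\tanh\varepsilon^2)^{\max_a|I_a|}$. Since $A_a$ permutes the columns, $\Xi_a(1-\delta A_a)\succeq0$. Taking tensor products, summing over the trajectories and passing to the Trotter limit proves Eq.(\ref{eq:Harnack}).

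The $A_a$ commute with $H$ and with each other. Put $M=\lfloor\beta/d\rfloor$. Multiply $M$ copies of Eq.(\ref{eq:Harnack}) for each class, and then multiply by $e^{-(\beta-dM)H}$. Since $(1-\delta A_a)^M=(1-\delta)^Mu^{-n_a}$, we obtain $e^{-\beta H}\prod_au^{-n_a}\succeq0$. We also have $u^{n_a}=\frac{1+u}2+\frac{1-u}2A_a\succeq0$, so the factors with $a\notin S$ can be removed:
\begin{equation}
\Xi_S:=e^{-\beta H}\prod_{a\in S}u^{-n_a}\succeq0\;.
\end{equation}
In particular, $\Tr(\Xi_SA)\ge0$ for every product $A$ of the $A_a$. As in the proof of Griffiths' inequality,\cite{Griffiths} we expand and drop the signs:
\begin{equation}
u^{-|S|}\Tr\Bigl(e^{-\beta H}\prod_{a\in S}n_a\Bigr)=\Tr\Bigl(\Xi_S\prod_{a\in S}\frac{1-A_a}2\Bigr)\le\Tr\Bigl(\Xi_S\prod_{a\in S}\frac{1+A_a}2\Bigr)\;.
\end{equation}
The last trace equals $\Tr\bigl(e^{-\beta H}\prod_{a\in S}(1-n_a)\bigr)$, which is at most $\Tr e^{-\beta H}$.
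\end{proof}

\section{Peierls Criterion on the Neural-Glial Network}

We now turn the two bounds into a retention time. The passage from rare unstable syndromes to slowly varying logical operators follows the idea of Refs.~\cite{AHHH,CLBT}; see Refs.~\cite{Rakovszky,LMF} for non-commuting Hamiltonians. We give a full proof for the generator in Eq.(\ref{eq:L}).

\begin{theorem}
Suppose that a family of $w$-sparse codes satisfies the Peierls criterion with $\Lambda/\log m\to\infty$. Let $H$ be given by Eq.(\ref{eq:H1}) or Eq.(\ref{eq:H2}). There are $\varepsilon>0$ and $\beta_0<\infty$, independent of $m$, such that for all fixed $\beta\ge\beta_0$, $r$, $\sigma$ and $\gamma$ there is $c>0$ for which the following holds for all large $m$.

Let $V$ be an $r$-local perturbation whose terms have norms summing to $v\le\Lambda/(6\beta)$. Let $k\le c\Lambda$ be at most the number of logical qubits. Under any admissible noise for $H'=H+V$, the network retains $k$ qubits for a time $e^{c\Lambda}$ with error $e^{-c\Lambda}$.
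\end{theorem}

\begin{proof}
Take $p$ from the criterion and $\varepsilon=\min(\varepsilon_0,1)$ from Proposition 1. Choose $\beta_0\ge s_0/\varepsilon$ so large that $u\le p$ in Proposition 2. Enlarge $r$ so that $H$ and $H'$ are $r$-local. Let $\rho$ and $\rho'$ be their Gibbs states. In this proof $A(t)$ refers to $H'$.

\emph{Step 1: the stored qubits.} Choose $x_1,\dots,x_k\in C_Z$ and $z_1,\dots,z_k\in C_X$ with $x_i\cdot z_j=\delta_{ij}$. Define $\bar Z_j$ to be $(-1)^{z_j\cdot\lambda(y)}$ on the subspace where $Z_q=(-1)^{y_q}$. By Eq.(\ref{eq:dec}), it equals $Z(z_j)$ times a $\pm1$-valued function of the $n_b$. Define $\bar X_j$ in the same way from the $\hat X_q$, the vector $x_j$ and the other decoder.

The projectors $n_a,n_b$ commute with each other and with all $Z(z_j)$ and $\hat X(x_j)$. So the $\bar X_j,\bar Z_j$ obey the Pauli relations, and they define a factorization $\mathbb C^{2^k}\otimes\mathcal H'$ of the Hilbert space. Let $O$ be any of the $4^k$ Hermitian Pauli operators on the first factor.

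\emph{Step 2: local operators.} Let $B$ act on at most $r$ sites. Then $WBW$ involves only a set $I$ of boundedly many core sites. Thus $B$ is a sum of operators $\hat X(e)Z(e')$ with $e,e'\subset I$, multiplied by operators commuting with all $\hat X_q$ and $Z_q$.

Let $Q$ project onto the syndromes for which some flip $e\subset I$ changes the value of one of the two decoders. It is a function of the $n_a,n_b$, so it commutes with $O$. On the range of $1-Q$, each $\bar X_j$ and $\bar Z_j$ commutes with each $\hat X(e)Z(e')$. Therefore
\begin{equation}
[O,B]=[O,B]Q\;.\label{eq:OB}
\end{equation}
If $\lambda(y+e)\ne\lambda(y)$, then $y+e''$ is unstable for some $e''\subset e$. So $\partial y$ contains a member of $\mathcal W$, apart from the at most $w|I|$ checks that meet $I$. Propositions 1 and 2 and a union bound give
\begin{equation}
\Tr\rho Q\le2p^{-w|I|}e^{-\Lambda}\;.
\end{equation}

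\emph{Step 3: a weighted norm.} The $j$-fold commutator of an $r$-local Hamiltonian with $B$ has norm at most $j!\,(2r^3)^j\|B\|$. Hence $\|e^{sH}Be^{-sH}\|\le2\|B\|$ for $|s|\le1/(4r^3)$, and likewise for $H'$. Put $\ell=\max(2,4r^3\beta)$ and use the Schatten norm
\begin{equation}
\nn{A}=\|A\rho'^{\,1/\ell}\|_\ell\;.
\end{equation}
It is invariant under $A\to A(t)$, and H\"older's inequality gives $\|A\rho'^{\,1/2}\|_2\le\nn A$. It also satisfies
\begin{equation}
\nn{A'A}\le\|A'\|\,\nn A\;,\quad\nn{AH'}\le\|H'\|\,\nn A\;,\quad\nn{AB(t)}\le2\|B\|\,\nn A\;.\label{eq:rules}
\end{equation}
The last bound follows from $\|\rho'^{-1/\ell}B\rho'^{\,1/\ell}\|\le2\|B\|$.

Jensen's inequality, in an eigenbasis of $Q\rho^{2/\ell}Q$ on the range of $Q$, gives $\|Q\rho^{1/\ell}\|_\ell^\ell\le\Tr\rho Q$. Differentiating in $s$ gives $\|e^{sH}e^{-sH'}\|\le e^{2sv}$ for $0\le s\le\beta/\ell$. The two partition functions differ by a factor of at most $e^{\beta v}$, so $\|\rho^{-1/\ell}\rho'^{\,1/\ell}\|\le e^{3\beta v/\ell}$. Altogether,
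\begin{equation}
\nn Q\le\Delta:=Ce^{-\Lambda/(2\ell)}\;.
\end{equation}

\emph{Step 4: the generator.} Eq.(\ref{eq:OB}) now gives $\nn{[O,B]}\le2\|B\|\Delta$. Summing over the terms of $H'$, we find
\begin{equation}
\nn{[H',O]}\le Cn\Delta\;,\qquad\nn{O(t)-O}\le Cn|t|\Delta\;.\label{eq:HO}
\end{equation}
Since $[O,B(t)]=[O(-t),B](t)$, Eq.(\ref{eq:rules}) yields
\begin{equation}
\nn{[O,B(t)]}\le Cn(1+|t|)\|B\|\Delta\;.
\end{equation}
The $j$-th dissipative term of $\cL O$ equals $\frac12(L_j^\dagger[O,L_j]+[L_j^\dagger,O]L_j)$. These terms and $[G,O]$ are integrals of operators $B(t)[O,B'(t')]$ and $[O,B(t)]B'(t')$, where $B,B'\in\{B_j,B_j^\dagger\}$. For each $j$ the measures have bounded mass and first moments. The $\sigma$-term is bounded by Eqs.(\ref{eq:rules}) and (\ref{eq:HO}). Thus $\nn{\cL O}\le Cn^2\Delta$.

By the Kadison-Schwarz inequality and the stationarity of $\rho'$, the map $e^{t\cL}$ contracts the norm $\|A\rho'^{\,1/2}\|_2$. So the operator $Y=e^{t\cL}O-O=\int_0^te^{s\cL}\cL O\,ds$ satisfies
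\begin{equation}
\Tr\rho'Y^2\le(Ctn^2\Delta)^2\;,\qquad Y=Y^\dagger\;,\qquad\|Y\|\le2\;.
\end{equation}

\emph{Step 5: encoding and decoding.} Let $\mathcal D$ be the partial trace over $\mathcal H'$. Let $\mathcal E(\psi)=\psi\otimes\rho''$, where $\rho''$ is the restriction of $\rho'$ to $\mathcal H'$. For every state $\psi$,
\begin{equation}
\mathcal E(\psi)\le1\otimes\rho''=2^k\bar\rho\;,\qquad\bar\rho=4^{-k}\sum_OO\rho'O\;.
\end{equation}
Duhamel's formula and H\"older's inequality give
\begin{equation}
\|[O,\rho']\|_1\le\beta\int_0^1\|\rho'^{\,s}[O,H']\rho'^{\,1-s}\|_1\,ds\le\beta\,\|[O,H']\rho'^{\,1/2}\|_2\le Cn\Delta\;,
\end{equation}
where for $s>1/2$ we first take the adjoint. Hence $\|\bar\rho-\rho'\|_1\le Cn\Delta$, and
\begin{equation}
|\Tr\mathcal E(\psi)Y|^2\le\Tr\mathcal E(\psi)Y^2\le C\,2^k(t^2n^4\Delta^2+n\Delta)\;.
\end{equation}
The quantities $\Tr\mathcal E(\psi)Y$ are the Pauli coefficients of $\mathcal De^{t\cL_*}\mathcal E(\psi)-\psi$. Summing them costs a factor $4^k$. Passing from states to the diamond norm costs at most $2\cdot2^k$. Therefore
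\begin{equation}
\|\mathcal D\circ e^{t\cL_*}\circ\mathcal E-\mathrm{id}\|_\diamond\le C\,16^k\bigl(tn^2\Delta+\sqrt{n\Delta}\bigr)\;.
\end{equation}
Take $c=1/(20\ell)$, so that $\Delta=Ce^{-10c\Lambda}$. For $k\le c\Lambda$ and $t\le e^{c\Lambda}$, the right side is at most $Cn^2e^{-2c\Lambda}$. This is below $e^{-c\Lambda}$ for large $m$.
\end{proof}

The two families of Section 2 give the following.

\begin{corollary}
For each of the models (\ref{eq:gauged}) and (\ref{eq:hop}) there are infinite families of networks, with bounded degrees and couplings, for which the following holds at every sufficiently low fixed temperature, under any admissible noise, for some $c>0$ and all large $n$.
\begin{enumerate}
\item[(a)] In the first family, the network retains $\lfloor cn\rfloor$ qubits for a time $e^{cn}$ with error $e^{-cn}$. This remains true if every coupling is changed by up to $c$.
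\item[(b)] In the second family, the network has bounded density and connections of bounded length in $\mathbb R^3$. It retains one qubit for a time $\exp(cn^\vartheta)$ with error $\exp(-cn^\vartheta)$.
\end{enumerate}
\end{corollary}

Since $\tau_{ps}$ does not depend on $n$, part (a) gives Eq.(\ref{eq:goal}). The number of stored qubits is optimal up to a constant factor. The branches of the superposition are macroscopically different, because strings in $\mathcal Y$ with different values of $\lambda$ differ in at least $c_2m$ core sites.

\section{Summary and Discussion}

The proposal of Ref.~\cite{Konishi} was that a large neural-glial network can be as coherent as one of its sites. We have shown that it can be exponentially more coherent, while storing a number of qubits proportional to its size and exchanging energy with a bath at every site. The removal of the network dynamics also acquires a precise meaning. The Hilbert space factorizes, and for the states that we prepare the full evolution acts as the identity on one factor, up to an exponentially small error.

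The mechanism is not the large $N$ reduction. The classical energy in Eq.(\ref{eq:cl}) reduces to independent synapses at every $N$ and has no collective memory. The protection is produced by the tunnelling terms together with the wiring.

The result has limits. First, it is an existence theorem for designed networks. The temperature threshold is independent of $n$, but the proof makes it very low, and we draw no conclusion about real brains. Second, the gauged model uses tunnelling amplitudes of both signs and gauge invariant noise, and it is truncated when $N>1$. The two-body model needs neither a constraint nor a truncation. Third, we do not address how quickly the encoded states can be prepared or read.

It would be interesting to know whether the theorem extends to untruncated $O(N)$ variables with $N>1$, and whether a local learning rule can produce a wiring with these properties.

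\appendix
\section{Brief Account of the Polymer Expansion}

The following lemma adapts Yarotsky's expansion for relatively bounded perturbations\cite{Yarotsky} to a trace with insertions.

\begin{lemma}
For every integer $D\ge2$ there are $\alpha_0,s_0>0$ with the following property. Consider finitely many sites $i$, each of dimension at most $D$, and assume:
\begin{enumerate}
\item $H_i\ge0$ acts on site $i$, its kernel has a rank one projector $P_i$, and its gap is at least $1/D$.
\item Each $\Phi_x$ is Hermitian and acts on a set $I_x$ of at most $D$ sites. Each site lies in at most $D$ of these sets, and $\pm\Phi_x\le\alpha_0(1+\sum_{i\in I_x}H_i)$.
\item $Y_i$ acts on site $i$, with $\|Y_i\|\le D$ and $Y_iP_i=P_iY_i=P_i$.
\end{enumerate}
Then, for all $s\ge s_0$,
\begin{equation}
\Tr\Bigl(e^{-s(\sum_iH_i+\sum_x\Phi_x)}\bigotimes_iY_i\Bigr)\ne0\;.
\end{equation}
\end{lemma}

\begin{proof}
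Interactions with empty support only multiply the trace by a positive number, so we omit them. Let $u>0$ be small in terms of $D$. Choose $t_0$ with $e^{-t_0/D}\le u$, and then $R>1$ with $e^{2t_0}/(R-1)\le u$. Put $\alpha_0=1/(RD)$ and $s_0=3t_0$. Write $s=Lt$ with an integer $L\ge3$ and $t\in[t_0,2t_0]$.

For a set $J$ of interactions, let $I_J=\bigcup_{x\in J}I_x$ and
\begin{equation}
\Theta_J=\int_{[0,1]^J}\Bigl(\prod_{x\in J}\partial_{\zeta_x}\Bigr)\exp\Bigl(-t\sum_{i\in I_J}H_i-t\sum_{x\in J}\zeta_x\Phi_x\Bigr)\,d\zeta\;.
\end{equation}
For complex $|\zeta_x|\le R$, assumption ii) shows that the Hermitian part of $\sum_{i\in I_J}H_i+\sum_{x\in J}\zeta_x\Phi_x$ is at least $-|J|$. The exponential then has norm at most $e^{t|J|}$, and Cauchy's estimate gives $\|\Theta_J\|\le u^{|J|}$. By inclusion and exclusion,
\begin{equation}
e^{-t(\sum_iH_i+\sum_x\Phi_x)}=\sum_J\Theta_J\otimes\bigotimes_{i\notin I_J}(P_i+P_i')\;,
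\end{equation}
where $P_i'=e^{-tH_i}-P_i$ has norm at most $u$.

Insert this expansion in each of the $L$ time slices. A term is specified by a set of \emph{marks}: $(x,l)$ if $x\in J$ in slice $l$, and $(i,l)$ if $P_i'$ is chosen there. Call two marks adjacent if their supports meet and their slices differ by at most one modulo $L$. The degree of this graph is bounded by some $D'$ depending only on $D$. A \emph{polymer} is a connected set of marks. Its weight $\mathrm{wt}(\Gamma)$ is the value of the term having exactly these marks, or zero if there is no such term.

The operator $\Theta_J$ factorizes over groups of interactions with disjoint supports. On any one site, different polymers are separated in time by the rank one projector $P_i$. The insertion $Y_i$ is absorbed by the neighbouring projectors unless it borders a mark. Hence the value of a term is the product of the weights of its connected components. The trace is therefore the partition function of a gas of mutually non-adjacent polymers.

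A polymer $\Gamma$ involves at most $D|\Gamma|$ sites, so $|\mathrm{wt}(\Gamma)|\le(uD^{2D})^{|\Gamma|}$. At most $(eD')^j$ polymers of size $j$ contain a given mark. For small $u$, summing over the polymers $\Gamma'$ that meet or are adjacent to $\Gamma$ gives
\begin{equation}
\sum_{\Gamma'}|\mathrm{wt}(\Gamma')|e^{|\Gamma'|}\le(D'+1)|\Gamma|\sum_{j\ge1}(e^2D'uD^{2D})^j\le|\Gamma|\;.
\end{equation}
This is the condition of Koteck\'y and Preiss,\cite{KP} under which the partition function is nonzero.
\end{proof}

\end{document}
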